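# Information Causality Allows Unbounded Violations of Tsirelson's Bounds, Even with Doubly Exponentially Many Boxes

Claude

*Autonomous unpublished manuscript*

## Abstract

Information causality says that a message gives its receiver access to no more information than it carries, whatever nonlocal boxes the two parties share. It implies Tsirelson's bound for the CHSH game, and one box suffices to show this. We ask whether it also implies the quantum bounds of larger games, when many boxes may be wired together adaptively.

In the inner-product game with $N$ inputs, quantum and macroscopically local correlations have bias at most $1/\sqrt N$. It was recently shown that information causality allows a bias of order $1/\sqrt{\log N}$ when at most $\sqrt{\log_2 N}$ boxes are used. We prove that it allows a bias of order $(\log N)^{-3/2}$ when up to $2^N$ boxes are used. We also prove that it allows twice the quantum bias with up to $\exp(\exp(cN/\log^2N))$ boxes, for a constant $c>0$. These results hold for all adaptive wirings, all databases and all noisy channels.

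We also find the exact threshold when a tiny additive error is tolerated. With up to $\exp(N^{o(1)})$ boxes, it is $(1+o(1))/\sqrt{2\ln N}$. The case of a fixed box and an unlimited number of copies remains open.

## 1 Introduction

To show that a physical principle forbids a nonlocal box, one exhibits a protocol. To show that the principle allows the box, one has to rule out every protocol, including those that feed the outputs of some copies of the box into other copies. The second task is usually much harder. In this paper we carry it out for information causality, for boxes far outside the quantum set, and for a very large number of copies.

### Information Causality and Tsirelson's Bounds

Alice holds a database $X_1,\dots,X_K$ and sends a message to Bob, who wants to learn one entry. Information causality (IC), introduced by Pawłowski et al. [PPK+09], requires that the information Bob could obtain about the entries, summed over the entries, is at most the information in the message.

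Every box that beats Tsirelson's bound for CHSH violates this requirement. The original proof wires many boxes together, and Miklin and Pawłowski [MP21] found a proof with one box and a noisy channel. Using a stronger form of IC with correlated entries [JGM24], Gachechiladze and Miklin [GM26] derived the whole quantum correlator region for two binary measurements per party. It follows that IC implies *macroscopic locality* [NW10] in that scenario, and they ask whether this recovery extends to larger scenarios.

The inner-product game is a natural test. Let $N$ be a power of two and let $H_{xy}=(-1)^{x\cdot y}$. The players receive uniform $x,y\in\{0,1\}^{\log_2N}$ and answer with signs $a,b$. Their *bias* is $\mathbb E[ab\,H_{xy}]$. For a macroscopically local box, and in particular for a quantum one, there are unit vectors with $\mathbb E[ab\mid x,y]=\langle u_x,v_y\rangle$. Since $\|H\|=\sqrt N$, its bias is at most $1/\sqrt N$.

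### Connection with Earlier Work

Several recent results compare IC with the quantum set. Pompili and Weilenmann [PW26] found a post-quantum box that satisfies IC for every database and any number of copies, so IC does not single out quantum correlations. In the other direction, IC excludes some macroscopically local boxes [CSS10], and even some almost-quantum ones [DB26, CP26].

The closest earlier work is [ICF26]. It shows that IC, restricted to any fixed number of copies, allows unbounded violations of quantum Bell bounds. For the inner-product game, it shows that the largest allowed bias is of order $1/\sqrt{\log N}$ for up to $\lfloor\sqrt{\log_2N}\rfloor$ copies.

The number of copies matters here. The derivation in [PPK+09] uses about one box per database entry, and a large wiring might exclude boxes that no small wiring can.

### Doubly Exponentially Many Boxes Are Not Enough

We consider boxes with $N$ inputs per party, uniform marginals, and correlators of absolute value at most $\eta$. Our main result, Theorem 5.1, says that no protocol with $n$ such boxes violates IC when
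$$\eta\;\le\;\frac{c}{\log N\,\sqrt{\log N+\log\log n}} .$$
The database and the channel are arbitrary. Each player may choose the inputs, and the order of the boxes, adaptively.

So with $2^N$ boxes, IC tolerates a violation of the quantum bound by a factor of order $\sqrt N/(\log N)^{3/2}$. Any derivation of the quantum bound for the inner-product game from IC needs at least $\exp(\exp(\Omega(N/\log^2N)))$ boxes.

Theorem 4.1 removes the factor $\log N$ at the price of an additive error $\varepsilon$, which enters only through $\log\log(n/\varepsilon)$. Together with a one-box protocol, it locates the threshold at $(1+o(1))/\sqrt{2\ln N}$.

These theorems fall short of showing that one fixed box outside the macroscopically local set satisfies IC for *all* $n$.

### Replacing Boxes by a Classical Message

In Section 3 we run Alice's strategy backwards and replace each box by a classical symbol. If the message, together with the symbols produced so far, gives an output a bias $t$, we reveal the corresponding input with probability about $t^2$. We hide this among false reports. The symbol then costs less information than we recover by forgetting the output, so the total cost stays bounded at any depth of wiring.

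The symbols do not let Bob reproduce his view. They do give unbiased, low-variance estimates of everything he could measure, and this is enough to control his information. The false reports must cover every scale of $t$, and $L$ scales cost $\log L$. Scales below $1/n$ are dealt with separately, which explains the $\log\log n$. In Section 4 we pay for those scales with an additive error. In Section 5 we keep them as a small perturbation and control it by uniform convexity.

Some ingredients are classical. Comparing two channels through the concavity of a difference of entropies is van Dijk's criterion [vD97] for the "less noisy" order of Körner and Marton. Bounding the increments of a martingale by a uniformly convex function is due to Pisier [Pis75]. Chain-rule arguments along general wirings were developed by Beigi and Gohari [BG15].

### Future directions

- Can the dependence on $n$ be removed? In our proofs it comes only from the number of scales.
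- Does the threshold $1/\sqrt{2\ln N}$ hold without any additive error?
- Do the results survive if the players also share entanglement?

## 2 Preliminaries

Logarithms are natural unless a base is shown, and $D$ denotes relative entropy. Let $h(t)$ be the relative entropy between a random sign of mean $t$ and a uniform sign. We have $t^2/2\le h(t)\le t^2/2+t^4/5$. The standard basis of $\mathbb R^N$ is $e_1,\dots,e_N$.

### Boxes and protocols

Fix $c:[N]\times[N]\to[-1,1]$ and $0<\eta<1$. Throughout, a *box* has inputs $x,y\in[N]$, outputs $a,b\in\{\pm1\}$, and distribution
$$\Pr[a,b\mid x,y]=\tfrac14\bigl(1+\eta\,c(x,y)\,ab\bigr).$$
The *inner-product box* of bias $\eta$ has $c=H$.

We use the general protocols of Pompili and Budroni [PB26], with all variables finite. The database $X=(X_1,\dots,X_K)$ has an arbitrary joint distribution. Alice queries $n$ boxes one at a time. She chooses each box and its input from $X$ and from what she has seen. Her record $A$ and the database go into an arbitrary channel, whose output $M$ reaches Bob. Bob, who wants entry $i$, queries his halves of the boxes in the same adaptive way and obtains outputs $B_i$. We even let his strategy depend on $X_{<i}$. The IC inequality is
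$$\sum_{i=1}^K I(X_i;M,B_i\mid X_{<i})\;\le\;I(X,A;M).\tag{IC}$$
For independent entries, it implies the forms of the principle in [PPK+09, MP21].

We may assume that both players are deterministic. Indeed, we can condition on shared randomness (counted as part of $A$) and on Bob's coins, and we can append Alice's coins to the database as a last entry.

At step $k$, Alice then gives input $x_k$ to box $\pi_k$ and receives $a_k$. Both $x_k$ and $\pi_k$ are functions of $(X,a_{<k})$, and $a=(a_1,\dots,a_n)$ is uniform given $X$. Put
$$Z=(X,M),\qquad G=\sum_{i} I(X_i;B_i\mid M,X_{<i}),\qquad m=I(a;M\mid X).$$
By the chain rule, the left side of (IC) minus the right side equals $G-m$. Note that $m$ is the expected relative entropy between the law of $a$ given $Z$ and the uniform law.

### Bob's polynomials

Write $c_y=c(\cdot,y)\in\mathbb R^N$. A point $z\in(\mathbb R^N)^n$ has one *block* $z_j$ for each box $j$. Fix a strategy of Bob, and let $y_j(b)$ be his input to box $j$ when his outputs are $b\in\{\pm1\}^n$. For $g:\{\pm1\}^n\to\mathbb R$, define
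$$F_g(z)=\sum_b g(b)\prod_{j=1}^n\frac{1+b_j\langle z_j,c_{y_j(b)}\rangle}{2}.$$
This polynomial is *multi-affine*, meaning that it is affine in each block. If $\|z_j\|_1\le1$ for all $j$, then $F_g(z)=\mathbb E_z[g]$ is an expectation over a run of Bob's strategy. In that run, box $j$ answers input $y$ with a sign of mean $\langle z_j,c_y\rangle$. Conditioned on $(Z,a)$, Bob's actual outputs are distributed in this way, at the point given by
$$z_{\pi_k}=\eta\,a_k\,e_{x_k}.\tag{1}$$

### Potentials

Let $\zeta$ range over the values of $Z$ that have positive probability. For a fixed strategy of Bob, let $P_\zeta$ be the law of his outputs given $Z=\zeta$. For a signed measure $\nu$ on these values, put $P_\nu=\sum_\zeta\nu(\zeta)P_\zeta$, and write $P_\nu(g)$ for the integral of $g$. For a function $\Phi$ on the simplex of distributions of $Z$, let
$$\Phi''(\nu;\delta)=\liminf_{\alpha\to0}\ \alpha^{-2}\bigl(\Phi(\nu+\alpha\delta)+\Phi(\nu-\alpha\delta)-2\Phi(\nu)\bigr).$$

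**Lemma 2.1.** *Let $\Phi\ge0$ be continuous. Suppose that*
$$P_\delta(g)^2\le\Phi''(\nu;\delta)\,P_\nu(g^2)\tag{2}$$
*for every strategy of Bob, every $g$, every $\nu$ of full support, and every $\delta$ of total mass zero. Then $G\le\mathbb E\,\Phi(\mathbf 1_Z)$, where $\mathbf 1_Z$ is the point mass at $Z$.*

*Proof.* Taking $g=P_\delta/P_\nu$ (or $g=1$ if $P_\delta=0$) gives $\Phi''(\nu;\delta)\ge\sum_bP_\delta(b)^2/P_\nu(b)$. The right side is minus the second derivative of the entropy $\mathsf H(P_\nu)$ in direction $\delta$. A continuous function of one variable with non-negative lower second symmetric derivative is convex. Hence $\nu\mapsto\Phi(\nu)+\mathsf H(P_\nu)$ is convex for every strategy.

Let $\nu_i$ be the law of $Z$ given $(M,X_{\le i})$. These laws form a martingale, and $\nu_K=\mathbf 1_Z$. Bob's strategy for entry $i$ is determined by $(M,X_{<i})$. With that strategy,
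$$I(X_i;B_i\mid M,X_{<i})=\mathbb E\bigl[\mathsf H(P_{\nu_{i-1}})-\mathsf H(P_{\nu_i})\bigr]\le\mathbb E\bigl[\Phi(\nu_i)-\Phi(\nu_{i-1})\bigr].$$
Sum over $i$ and use $\Phi(\nu_0)\ge0$. ∎

### Uniform convexity

Let $1<p\le2\le q<\infty$. Ball, Carlen and Lieb [BCL94] prove that
$$\|u+v\|_p^2+\|u-v\|_p^2\ge2\|u\|_p^2+2(p-1)\|v\|_p^2,$$
and that the reverse inequality holds with $q$ in place of $p$. So $\alpha\mapsto\|u+\alpha v\|_p^2-(p-1)\alpha^2\|v\|_p^2$ is convex, and its analogue for $q$ is concave. Comparing with the tangent at $u=\mathbb EV$ gives, for every random vector $V$,
$$\mathbb E\|V\|_p^2\ \ge\ \|\mathbb EV\|_p^2+(p-1)\,\mathbb E\|V-\mathbb EV\|_p^2,\tag{3}$$
$$\mathbb E\|V\|_q^2\ \le\ \|\mathbb EV\|_q^2+(q-1)\,\mathbb E\|V-\mathbb EV\|_q^2.\tag{4}$$

## 3 Replacing the Boxes by a Classical Message

In Section 3.1 we define a channel that encodes one input and one bias. In Section 3.2 we apply it to all of Alice's boxes, from the last to the first. The resulting message is only a tool for the analysis, and it is never sent.

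### 3.1 Definition of the Channel

The channel has parameters $0<\gamma\le1$, $0<r<1/2$ and an integer $L\ge1$. We write
$$\ell=\ln(1+2NL/\gamma).$$
The *scales* are the numbers $(1+\gamma)^{-j}$ for $0\le j<L$. For $t\in[-1,1]$, let $\tau(t)$ be the smallest scale that is at least $|t|$.

A *symbol* is either $\bot$ or a triple $(x,\tau,\sigma)$ consisting of an input, a scale and a sign. The *reference distribution* $R$ has
$$R(x,\tau,\sigma)=\frac{\gamma r\tau^2}{2NL},$$
and gives the remaining mass to $\bot$. The distribution $W_{x,t}$ is obtained from $R$ by moving mass $r\,\tau(t)\,|t|$ from $\bot$ to $(x,\tau(t),\operatorname{sign}t)$. Every symbol has positive probability under $W_{x,t}$, and $W_{x,0}=R$. We decode symbols into $\mathbb R^N$ by
$$\xi(\bot)=0,\qquad \xi(x,\tau,\sigma)=\frac{\sigma\eta}{r\tau}\,e_x .$$

**Lemma 3.1.** *Under $W_{x,t}$ we have*
$$\mathbb E\,\xi=\eta t\,e_x,\qquad \mathbb E\,\xi\xi^{\mathsf T}\preceq\frac{\eta^2}{r}\Bigl(e_xe_x^{\mathsf T}+\frac{\gamma}{N}\,\mathrm{Id}\Bigr),\qquad \mathbb E\|\xi\|_1^2\le\frac{(1+\gamma)\eta^2}{r}.$$
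*Moreover, $D(W_{x,t}\|R)\le(1+\gamma)\,r\,\ell\,\tau(t)^2$.*

*Proof.* Under $R$, the vector $\xi$ has mean zero and second moment $\frac{\gamma\eta^2}{rN}\mathrm{Id}$. The moved mass contributes $\eta te_x$ to the mean, and $\frac{\eta^2|t|}{r\tau(t)}e_xe_x^{\mathsf T}$ to the second moment. The third claim follows by taking the trace, because $\xi$ has at most one non-zero coordinate.

Only one symbol is more likely under $W_{x,t}$ than under $R$. Its probability is at most $(1+\gamma)r\tau(t)^2$, and its likelihood ratio is at most $1+2NL/\gamma$. ∎

### 3.2 Running Alice Backwards

Fix a cutoff $\theta\ge0$. Let $t^\circ=t$ if $|t|>\theta$, and $t^\circ=0$ otherwise.

Sample $(Z,a)$ as in the protocol. We now give each box $j$ a symbol $\Lambda_j$. Write $\Lambda_{>k}$ for the symbols of the boxes outside $\{\pi_1,\dots,\pi_k\}$. This family is indexed by the names of the boxes, so it does not record the order in which Alice used them. For $k=n,n-1,\dots,1$, set
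$$t_k=\mathbb E[a_k\mid Z,a_{<k},\Lambda_{>k}],$$
and draw $\Lambda_{\pi_k}$ from $W_{x_k,t_k^\circ}$ using fresh randomness. Let $Q_\zeta$ be the law of $\Lambda=(\Lambda_1,\dots,\Lambda_n)$ given $Z=\zeta$, and let $Q_\nu=\sum_\zeta\nu(\zeta)Q_\zeta$.

We first compute the information cost.

**Lemma 3.2.** *Let $S=\sum_k\mathbb E\,h(t_k)$. Then $S\ge m$, and*
$$\mathbb E\,D(Q_Z\|R^{\otimes n})=m-S+\sum_k\mathbb E\,D(W_{x_k,t_k^\circ}\|R).$$

*Proof.* By the chain rule, $m=\sum_k\mathbb E\,h(\mathbb E[a_k\mid Z,a_{<k}])$. So $S\ge m$ by Jensen's inequality.

Given $Z$, compare the law of $(a_{\le k},\Lambda_{>k})$ with the law in which $a_{\le k}$ is uniform and the symbols are independent samples of $R$. Let $\Psi_k$ be the expected relative entropy between the two. Thus $\Psi_n=m$ and $\Psi_0=\mathbb E\,D(Q_Z\|R^{\otimes n})$.

The index set of $\Lambda_{>k}$ and the box $\pi_k$ are determined by $(Z,a_{<k})$. By the chain rule, discarding $a_k$ lowers the relative entropy by $\mathbb E\,h(t_k)$. Appending $\Lambda_{\pi_k}$ then raises it by $\mathbb E\,D(W_{x_k,t_k^\circ}\|R)$, and the result is $\Psi_{k-1}$. Sum over $k$. ∎

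The symbols drawn at steps $k,\dots,1$ depend only on $(Z,a_{<k},\Lambda_{>k})$ and on fresh randomness. Therefore $t_k$ is a function of $(Z,\Lambda,a_{<k})$, and
$$\mathbb E[a_k\mid Z,\Lambda,a_{<k}]=t_k.\tag{5}$$
Let $\boldsymbol\xi=\boldsymbol\xi(\Lambda)$ be the point with blocks $\xi(\Lambda_j)$. Besides the point $z$ of (1), we use the points $z'$ and $z''$ defined by
$$z'_{\pi_k}=\xi(\Lambda_{\pi_k})+\eta(a_k-t_k^\circ)e_{x_k},\qquad z''_{\pi_k}=\xi(\Lambda_{\pi_k})+\eta(a_k-t_k)e_{x_k}.$$

**Lemma 3.3.** *For every multi-affine $F$, we have $\mathbb E[F(z')\mid Z,a]=F(z)$ and $\mathbb E[F(z'')\mid Z,\Lambda]=F(\boldsymbol\xi)$.*

*Proof.* Given $(Z,a)$, we pass from $z$ to $z'$ by adding $\xi(\Lambda_{\pi_k})-\eta t_k^\circ e_{x_k}$ to block $\pi_k$, for $k=n,\dots,1$. By Lemma 3.1, each increment has mean zero given the symbols drawn before it. Since $F$ is affine in each block, its values along the way form a martingale.

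Given $(Z,\Lambda)$, we pass from $\boldsymbol\xi$ to $z''$ by adding $\eta(a_k-t_k)e_{x_k}$ to block $\pi_k$, for $k=1,\dots,n$. The block and the direction are determined by $a_{<k}$. By (5), the same argument applies. ∎

## 4 The Threshold up to an Additive Error

In Section 4.1 we show that the classical message is at least as informative as the boxes. In Section 4.2 we show that the resulting bound on $\eta$ is asymptotically optimal.

### 4.1 An Upper Bound on Bob's Information

**Theorem 4.1.** *Let $0<\gamma\le1$, let $0<\varepsilon<1$, and let $L=1+\lceil\gamma^{-1}\ln(n/\varepsilon)\rceil$. Suppose that*
$$\eta^{-2}\ \ge\ 1+2(1+\gamma)^4\ln(1+2NL/\gamma).$$
*Then every protocol with $n$ boxes satisfies $G\le m+\varepsilon$.*

Use Section 3 with these $\gamma$ and $L$, with $\theta=0$, and with $r=1/(2(1+\gamma)^3\ell)$. Then $z'=z''$, and the hypothesis says that
$$(1+\gamma)\eta^2/r\le1-\eta^2.\tag{6}$$
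We begin with a variance bound.

**Lemma 4.2.** *For every strategy of Bob and every $g$, we have $\mathbb E[F_g(\boldsymbol\xi)^2\mid Z]\le P_Z(g^2)$.*

*Proof.* By Lemma 3.3 and Jensen's inequality, it suffices to prove that $\mathbb E[F_g(z')^2\mid Z,a]\le\mathbb E_z[g^2]$. So fix $(Z,a)$. The increment added to block $\pi_k$ has conditional mean zero. Its conditional covariance is at most the fixed matrix
$$\Sigma_{\pi_k}=\frac{\eta^2}{r}\Bigl(e_{x_k}e_{x_k}^{\mathsf T}+\frac\gamma N\mathrm{Id}\Bigr).$$
Replace the increments by independent centered Gaussians $\Gamma_j$ with covariances $\Sigma_j$, starting with the increment that was drawn last. Each replacement can only increase the second moment of $F_g$, because $F_g$ is affine in the block concerned.

We now prove $\mathbb E\,F_g(z+\Gamma)^2\le\mathbb E_z[g^2]$ by induction on Bob's decision tree. Say that he first queries box $j$ with input $y$. Then
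$$F_g(w)=F_0(w)+\langle w_j,c_y\rangle F_1(w),$$
where $F_0\pm F_1$ are the polynomials of the two subtrees. These do not involve block $j$. Let $\mu=\langle z_j,c_y\rangle$. By (6), $\langle c_y,\Sigma_jc_y\rangle\le1-\mu^2$. Averaging $F_g^2$ over $\Gamma_j$ therefore gives at most
$$(F_0+\mu F_1)^2+(1-\mu^2)F_1^2=\tfrac{1+\mu}2(F_0+F_1)^2+\tfrac{1-\mu}2(F_0-F_1)^2 .$$
The induction hypothesis for the two subtrees finishes the proof. ∎

*Proof of Theorem 4.1.* Let $\Phi(\nu)=D(Q_\nu\|R^{\otimes n})$, so that
$$\Phi''(\nu;\delta)=\sum_\lambda Q_\delta(\lambda)^2/Q_\nu(\lambda).$$
By Lemma 3.3, $P_\delta(g)=\sum_\lambda Q_\delta(\lambda)F_g(\boldsymbol\xi(\lambda))$. The Cauchy–Schwarz inequality and Lemma 4.2 now give (2). Hence $G\le\mathbb E\,D(Q_Z\|R^{\otimes n})$.

The square of the smallest scale is $(1+\gamma)^{-2(L-1)}\le e^{-\gamma(L-1)}\le\varepsilon/n$. So $\tau(t)^2\le(1+\gamma)^2t^2+\varepsilon/n$. By Lemma 3.1 and the choice of $r$,
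$$D(W_{x,t}\|R)\le t^2/2+\varepsilon/n\le h(t)+\varepsilon/n.$$
Lemma 3.2 then gives $\mathbb E\,D(Q_Z\|R^{\otimes n})\le m+\varepsilon$. ∎

### 4.2 A Matching Protocol with One Box

The following protocol uses a weak channel, as in [MP21].

**Proposition 4.3.** *Fix $0<\gamma\le1$, and let $N$ be a sufficiently large power of two. If $\eta^2\ge(1+2\gamma)/(2\ln N)$, then one inner-product box violates (IC) by at least $\gamma^2/4$, on a database with independent entries.*

*Proof.* The database has $N$ independent entries $X_y$ of mean $0$ and variance $1$. Put
$$Y_x=N^{-1/2}\sum_yH_{xy}X_y,\qquad \mu=\mathbb E\max_x|Y_x|.$$
For Gaussian entries, the $Y_x$ are independent standard Gaussians, so $\mu=(1+o(1))\sqrt{2\ln N}$. We take each $X_y$ to be a normalized sum of sufficiently many random signs. By the central limit theorem we can then ensure that $\eta^2\mu^2\ge1+\gamma$.

Alice inputs an $x$ that maximizes $|Y_x|$. She sends a sign $M$ with conditional mean $\sqrt\gamma\,a\operatorname{sign}(Y_x)$. The right side of (IC) is $h(\sqrt\gamma)\le\gamma/2+\gamma^2/5$.

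To guess entry $y$, Bob inputs $y$ and outputs $g_y=Mb$. Then $\sum_y\mathbb E[g_yX_y]=\sqrt{\gamma N}\,\eta\mu$. By Pinsker's inequality and Cauchy–Schwarz,
$$\sum_yI(X_y;g_y)\ \ge\ \frac12\sum_y\mathbb E[g_yX_y]^2\ \ge\ \frac{\gamma\eta^2\mu^2}{2}\ \ge\ \frac\gamma2+\frac{\gamma^2}2 .\qquad∎$$

Taking $\gamma=1/\ln N$ in Theorem 4.1, we obtain the threshold.

**Corollary 4.4.** *Suppose that $n/\varepsilon\le\exp(N^{o(1)})$ and $\varepsilon=o(1)$. The largest bias for which $n$ inner-product boxes satisfy (IC) up to additive error $\varepsilon$ is $(1+o(1))/\sqrt{2\ln N}$.*

## 5 Information Causality without Error

An additive error says nothing about channels of vanishing capacity, which are the main tool in [MP21, JGM24, GM26]. We now remove it.

**Theorem 5.1.** *Let $N\ge8$ and $L=\lceil\log_2(n+1)\rceil$. Suppose that*
$$\eta\ \le\ \frac{1}{1200\,\ln N\,\sqrt{\ln(1+2NL)}} .$$
*Then every protocol with $n$ boxes satisfies $G\le m/4$. In particular, it satisfies (IC).*

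**Corollary 5.2.** *Let $N\ge 8$ be a power of two.*

1. *The inner-product box of bias $1/(2100(\ln N)^{3/2})$ satisfies (IC) in every protocol with at most $2^N$ copies.*
2. *There is a constant $c>0$ such that, for large $N$, the inner-product box of bias $2/\sqrt N$ satisfies (IC) in every protocol with at most $\exp(\exp(cN/\ln^2N))$ copies.*

*For large $N$, neither box is macroscopically local.*

*Proof.* In the first case, $\ln(1+2NL)\le3\ln N$. In the second case, $\ln(1+2NL)\le cN/\ln^2N+O(\ln N)$. For large $N$, both biases exceed $1/\sqrt N$. ∎

We will encode only the biases above $2^{-L}$. The remaining biases give a correction term that involves the derivatives of Bob's polynomial. In Section 5.1 we prove two inequalities that control such terms, and in Section 5.2 we prove the theorem.

### 5.1 Two Inequalities for Arrays

Let $q=\ln N\ge2$ and $p=q/(q-1)$. Then $p-1\ge1/q$ and $N^{1/q}=e$.

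An *array* $u$ has an entry $u_{T,w}$ for each $T\subseteq[n]$ and each $w\in[N]^T$. We put
$$\|u\|_p^2=\sum_T\Bigl(\sum_w|u_{T,w}|^p\Bigr)^{2/p},$$
and we define $\|u\|_q$ in the same way. We have $|\langle u,v\rangle|\le\|u\|_p\|v\|_q$. By summing over $T$, inequalities (3) and (4) hold for arrays.

The first inequality is a substitute for Parseval's identity along an adaptive wiring. We will apply it once to each player.

**Lemma 5.3.** *Consider a decision tree which, at each step, picks an unused box $j$ and a label $\omega_j\in[N]$, and then observes a random outcome. Let $v_j$ be a real function of the run up to and including that outcome. Suppose that, given the earlier outcomes, $v_j$ has mean $s_j$ and variance at most $\sigma^2$. For a function $g$ of the whole run, define*
$$u_{T,w}=\kappa^{|T|/2}\ \mathbb E\Bigl[g\prod_{j\in T}v_j\,\mathbf 1\{\omega_j=w_j\}\Bigr].$$
*If $2\kappa\sigma^2\le p-1$, then $\|u\|_p^2\le\mathbb E\bigl[g^2\prod_j(1+2\kappa s_j^2)\bigr]$.*

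*Proof.* We use induction on the number of boxes. Let $j$ be the first box, and let $U$ be the random array of the subtree that is reached after the first outcome.

The entries of $u$ with $j\notin T$ form the array $\mathbb EU$. The entries with $j\in T$ vanish unless $w_j=\omega_j$, and the remaining ones form $\sqrt\kappa\,\mathbb E[v_jU]$. Now
$$\mathbb E[v_jU]=s_j\,\mathbb EU+\mathbb E[(v_j-s_j)(U-\mathbb EU)].$$
By Cauchy–Schwarz and (3),
$$\|u\|_p^2\le(1+2\kappa s_j^2)\|\mathbb EU\|_p^2+2\kappa\sigma^2\,\mathbb E\|U-\mathbb EU\|_p^2\le(1+2\kappa s_j^2)\,\mathbb E\|U\|_p^2 .$$
Apply the induction hypothesis to $U$. ∎

For a multi-affine $F$, let $\partial_{T,w}F$ be its derivative with respect to the coordinates $z_j(w_j)$, $j\in T$. The *jet* $J_\rho F(z)$ is the array with entries $\rho^{|T|/2}\partial_{T,w}F(z)$.

**Corollary 5.4.** *If $\|z_j\|_1\le1/2$ for all $j$ and $\rho\le1/(150q)$, then $\|J_\rho F_g(z)\|_q^2\le\mathbb E_z[g^2]$.*

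*Proof.* Run Bob's strategy at $z$, with his inputs $y_j$ as labels. Put $\mu_j=\langle z_j,c_{y_j}\rangle$ and $v_j=b_j/(1+b_j\mu_j)$. This variable has conditional mean $0$ and conditional variance $1/(1-\mu_j^2)\le4/3$. Differentiating the definition of $F_g$ gives
$$\partial_{T,w}F_g(z)=\sum_{y\in[N]^T}\ \prod_{j\in T}c(w_j,y_j)\ \cdot\ f_{T,y},$$
where $f$ is the array of Lemma 5.3 without its factor $\kappa^{|T|/2}$.

Each derivative is therefore at most $\|f_{T,\cdot}\|_1\le e^{|T|}\|f_{T,\cdot}\|_p$ in absolute value. Taking the $\ell_q$ norm over $w$ costs another factor $e^{|T|}$. So $\|J_\rho F_g(z)\|_q\le\|u\|_p$, where $u$ is the array of Lemma 5.3 with $\kappa=e^4\rho$. That lemma applies because $\frac83e^4<150$. ∎

The second inequality says that a little noise does not enlarge the jet by much.

**Lemma 5.5.** *Let $d_1,\dots,d_n\in\mathbb R^N$ be random vectors, generated in some fixed order. Suppose that, given the earlier vectors, $\|\mathbb Ed_j\|_1\le\beta$ and $\mathbb E\|d_j-\mathbb Ed_j\|_1^2\le\omega$. If $q\omega+(n+1)\beta^2\le\rho$, then every multi-affine $F$ satisfies*
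$$\mathbb E\|J_\rho F(z+d)\|_q^2\le e\,\|J_{2\rho}F(z)\|_q^2 .$$

*Proof.* Add the vectors one at a time. Throughout, consider the jet at the current point, with weight $\rho$ on the blocks already changed and weight $2\rho$ on the others.

Just before block $j$ is changed, let $U$ be the subarray of entries with $j\notin T$. Let $U_x$ be the derivative of $U$ with respect to $z_j(x)$; it does not depend on $z_j$. The squared norm of the jet is $\|U\|_q^2+2\rho V^2$, where $V$ is the norm of the array formed by all the $U_x$. In particular, $\|U_x\|_q\le V$ for each $x$.

After the change, the squared norm is $\|U+\sum_xd_j(x)U_x\|_q^2+\rho V^2$. By (4), its conditional expectation is at most
$$(\|U\|_q+\beta V)^2+(q\omega+\rho)V^2\ \le\ \bigl(1+\tfrac1n\bigr)\|U\|_q^2+\bigl((n+1)\beta^2+q\omega+\rho\bigr)V^2 .$$
So each of the $n$ steps increases the expected squared norm by a factor of at most $1+1/n$. ∎

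### 5.2 Proof of Theorem 5.1

Use Section 3 with the given $L$, and with
$$\gamma=1,\qquad\theta=2^{-L}\le\frac1{n+1},\qquad r=\frac1{800\,\ell}.$$
Put $\rho=1/(300q)$ and $\kappa=\eta^2/\rho$. The hypothesis of the theorem says that $\eta^2\le r/(1800q^2)$. It follows that
$$6q\eta^2/r\le\rho,\qquad\kappa\le r/(6q).\tag{7}$$

**The cost of the message.** If $|t|>\theta$ then $\tau(t)\le2|t|$, and otherwise $W_{x,t^\circ}=R$. By Lemma 3.1,
$$D(W_{x,t^\circ}\|R)\le8r\ell t^2=t^2/100\le h(t)/50.$$
Lemma 3.2 gives $0\le\mathbb E\,D(Q_Z\|R^{\otimes n})\le m-S+S/50$, together with $S\ge m$. Hence $S\le50m/49$, and
$$\mathbb E\,D(Q_Z\|R^{\otimes n})\le\frac m{49},\qquad\sum_k\mathbb E\,t_k^2\le2S\le\frac{100\,m}{49}.\tag{8}$$

**The correction term.** Condition on $(Z,\Lambda)$. View Alice's strategy as a decision tree in which box $\pi_k$ has label $x_k$ and variable $v_{\pi_k}=a_k-t_k^\circ$. By (5), this variable has conditional mean $t_k-t_k^\circ$, which is at most $\min(|t_k|,\theta)$ in absolute value. Its conditional variance is at most $1$.

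Let $u(Z,\Lambda)$ be the array of Lemma 5.3 for $g=1$ and our $\kappa$. Its entry at $T=\emptyset$ is $1$. By (7), we have $2\kappa\le1/q\le p-1$, so the lemma applies. Also $\sum_k(t_k-t_k^\circ)^2\le n\theta^2\le1$. Using $e^s\le1+2s$ for $0\le s\le1$, we obtain
$$\|u(Z,\Lambda)\|_p^2\ \le\ 1+4\kappa\,\mathbb E\Bigl[\sum_k(t_k-t_k^\circ)^2\Bigm|Z,\Lambda\Bigr]\ \le\ 2 .\tag{9}$$
Expanding $F_g(z')$ around $\boldsymbol\xi$ gives $\mathbb E[F_g(z')\mid Z,\Lambda]=\langle u(Z,\Lambda),J_\rho F_g(\boldsymbol\xi)\rangle$. Define
$$U_\nu(\lambda)=\sum_\zeta\nu(\zeta)\,Q_\zeta(\lambda)\,u(\zeta,\lambda).$$
By Lemma 3.3, every signed measure $\delta$ satisfies
$$P_\delta(g)=\sum_\lambda\bigl\langle U_\delta(\lambda),\,J_\rho F_g(\boldsymbol\xi(\lambda))\bigr\rangle.\tag{10}$$

**The size of the jet.** Given $(Z,a)$, the point $z''$ is obtained from $z$ by adding $\xi(\Lambda_{\pi_k})-\eta t_ke_{x_k}$ to block $\pi_k$, for $k=n,\dots,1$. By Lemma 3.1, these increments satisfy the hypotheses of Lemma 5.5 with
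$$\beta=\frac{\eta}{n+1},\qquad \omega=\frac{4\eta^2}r+2\eta^2\le\frac{5\eta^2}r .$$
By (7), we have $q\omega+(n+1)\beta^2\le6q\eta^2/r\le\rho$.

Every entry of the jet is multi-affine. So Lemma 3.3 and Jensen's inequality let us pass from $\boldsymbol\xi$ to $z''$. Lemma 5.5 and Corollary 5.4 then give
$$\mathbb E\bigl[\|J_\rho F_g(\boldsymbol\xi)\|_q^2\bigm|Z\bigr]\ \le\ \mathbb E\bigl[\|J_\rho F_g(z'')\|_q^2\bigm|Z\bigr]\ \le\ e\,P_Z(g^2).\tag{11}$$

**The potential.** We take $\Phi=11\,\Phi_1+3q\,\Phi_2$, where
$$\Phi_1(\nu)=D(Q_\nu\|R^{\otimes n}),\qquad\Phi_2(\nu)=\sum_\lambda\frac{\|U_\nu(\lambda)\|_p^2}{Q_\nu(\lambda)}-1 .$$
Both functions are continuous, since $Q_\nu$ is positive everywhere. Both are non-negative, since the entry of $U_\nu(\lambda)$ at $T=\emptyset$ is $Q_\nu(\lambda)$.

Fix $\nu$ and $\delta$ as in Lemma 2.1, and drop $\lambda$ from the notation. Put
$$\bar u=\frac{U_\nu}{Q_\nu},\qquad\Delta=U_\delta-Q_\delta\,\bar u,\qquad I_1=\sum_\lambda\frac{Q_\delta^2}{Q_\nu},\qquad I_2=\sum_\lambda\frac{\|\Delta\|_p^2}{Q_\nu}.$$
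We have $\Phi_1''(\nu;\delta)=I_1$.

To bound $\Phi_2''$, let $\nu_\pm=\nu\pm\alpha\delta$ for small $\alpha$. For each $\lambda$, apply (3) to the random array that equals $U_{\nu_\pm}/Q_{\nu_\pm}$ with probability $Q_{\nu_\pm}/(2Q_\nu)$. Its mean is $\bar u$, and it deviates from the mean by $\pm\alpha\Delta/Q_{\nu_\pm}$. Multiplying by $2Q_\nu$ and summing over $\lambda$, we get
$$\Phi_2(\nu_+)+\Phi_2(\nu_-)-2\Phi_2(\nu)\ \ge\ (p-1)\alpha^2\sum_\lambda\|\Delta\|_p^2\Bigl(\frac1{Q_{\nu_+}}+\frac1{Q_{\nu_-}}\Bigr)\ \ge\ \frac{2\alpha^2}{q}\,I_2 .$$
Therefore $\Phi''(\nu;\delta)\ge11I_1+6I_2$.

The array $\bar u$ is an average of arrays $u(\zeta,\lambda)$, so $\|\bar u\|_p^2\le2$ by (9). Thus $\|U_\delta\|_p^2\le4Q_\delta^2+2\|\Delta\|_p^2$. By (10), Cauchy–Schwarz and (11),
$$P_\delta(g)^2\ \le\ \Bigl(\sum_\lambda\frac{\|U_\delta\|_p^2}{Q_\nu}\Bigr)\Bigl(\sum_\lambda Q_\nu\|J_\rho F_g(\boldsymbol\xi)\|_q^2\Bigr)\ \le\ e\,(4I_1+2I_2)\,P_\nu(g^2).$$
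Since $4e<11$ and $2e<6$, condition (2) holds.

Lemma 2.1 now applies. Using (9), (8) and (7), and $r\le1/800$,
$$G\ \le\ 11\,\mathbb E\,D(Q_Z\|R^{\otimes n})+12q\kappa\sum_k\mathbb E\,t_k^2\ \le\ \frac{11+200\,r}{49}\,m\ \le\ \frac m4 .\qquad∎$$

## References

- **[BCL94]** K. Ball, E. A. Carlen and E. H. Lieb. Sharp uniform convexity and smoothness inequalities for trace norms. *Inventiones Mathematicae* 115, 1994.
- **[BG15]** S. Beigi and A. Gohari. Monotone measures for non-local correlations. *IEEE Transactions on Information Theory* 61, 2015.
- **[CP26]** A. Chaturvedi and M. Pawłowski. Information causality defeats every finite NPA level. arXiv:2611.21371, 2026.
- **[CSS10]** D. Cavalcanti, A. Salles and V. Scarani. Macroscopically local correlations can violate information causality. *Nature Communications* 1, 2010.
- **[DB26]** A. Das Bhowmik and M. Banik. Almost-quantum correlations violate information causality. arXiv:2610.41444, 2026.
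- **[GM26]** M. Gachechiladze and N. Miklin. Information causality characterizes the set of quantum correlations in the simplest Bell scenario. arXiv:2609.10508, 2026.
- **[ICF26]** Information causality with any fixed number of copies allows unbounded violations of quantum Bell bounds. arXiv:2612.21109, 2026.
- **[JGM24]** P. Jain, M. Gachechiladze and N. Miklin. Information causality as a tool for bounding the set of quantum correlations. *Physical Review Letters* 133, 2024.
- **[MP21]** N. Miklin and M. Pawłowski. Information causality without concatenation. *Physical Review Letters* 126, 2021.
- **[NW10]** M. Navascués and H. Wunderlich. A glance beyond the quantum model. *Proceedings of the Royal Society A* 466, 2010.
- **[PB26]** M. Pompili and C. Budroni. Bounding single-copy information causality violations. arXiv:2610.32783, 2026.
- **[Pis75]** G. Pisier. Martingales with values in uniformly convex spaces. *Israel Journal of Mathematics* 20, 1975.
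- **[PPK+09]** M. Pawłowski, T. Paterek, D. Kaszlikowski, V. Scarani, A. Winter and M. Żukowski. Information causality as a physical principle. *Nature* 461, 2009.
- **[PW26]** M. Pompili and M. Weilenmann. Information causality does not single out the set of quantum correlations. arXiv:2610.06604, 2026.
- **[vD97]** M. van Dijk. On a special class of broadcast channels with confidential messages. *IEEE Transactions on Information Theory* 43, 1997.
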